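\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\card}{\operatorname{card}}
\newcommand{\dist}{\operatorname{dist}}

\title{Sharp thresholds in continuum percolation\\ with a volume constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Boolean models in which the radii adjust so that every Poisson point receives a territory of the same volume $\alpha$. We prove a general theorem and apply it to two examples: the stable marriage of Poisson and Lebesgue, and the optimal transport from Lebesgue to Poisson. In both, and in every dimension $d\ge2$, the percolation transition of the claimed set is sharp. Below the critical value of $\alpha$, the diameter of a component has an exponential tail. Above it, percolation occurs in a slab. The unclaimed set also decays exponentially beyond its own threshold, and in the plane the two thresholds coincide. The main ingredient is a deterministic lemma: a small increase of $\alpha$ absorbs the influence of all distant points.
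\end{abstract}

\section{Introduction and statement of the main results}

\subsection{Introduction}

Gou\'er\'e \cite{G09} gave conditions under which a Boolean model with dependent radii has small connected components. These conditions require a small density. Our aim is to reach the critical point, from both sides, for a family of dependent models which contains his second example. We first describe the background and the two examples.

\subsubsection*{The Boolean model}
Put independent balls around the points of a Poisson process on $\R^d$, $d\ge2$. A subcritical phase exists exactly when the volume of a ball is integrable \cite{G08}. For bounded radii, the diameter of a component has an exponential tail in the whole subcritical phase (see \cite{MR}). Extensions to unbounded radii were obtained by Ahlberg, Tassion and Teixeira \cite{ATT} in the plane and by Duminil-Copin, Raoufi and Tassion \cite{DRTb} in all dimensions. On the other side of the transition, the basic result is the theorem of Grimmett and Marstrand \cite{GM}: supercritical Bernoulli percolation survives in a thick slab.

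Subcritical sharpness is known for several dependent continuum models, such as Voronoi percolation \cite{DRTv} and the models of \cite{HJM,LPY}. The proofs use the fact that the configuration near a point can be read from the random input in a small neighborhood.

\subsubsection*{Stable marriage of Poisson and Lebesgue}
This model is due to Hoffman, Holroyd and Peres \cite{HHP}. Informally, a ball grows at unit speed around each point of a Poisson process of density $1$. The point keeps the sites that its ball reaches first, and the ball stops when these sites have volume $\alpha$. Freire, Popov and Vachkovskaia \cite{FPV} proved that the claimed set does not percolate for small $\alpha$. Gou\'er\'e \cite{G09} proved that, for small $\alpha$, the diameter of the component of the origin has all its moments. Both proofs replace the model by a larger one, which is only available for $\alpha<2^{-d}$.

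We prove that this diameter has an exponential moment for every $\alpha$ below the critical value, and that the claimed set percolates in a slab for every $\alpha$ above it. The difficulty is that the model is not local. A new point takes sites from its neighbors, which take sites from theirs, and so on. The volume passed along such a chain need not decrease. The tail bounds of \cite{HHPt} control the size of one territory, but not the length of the chain.

\subsubsection*{Optimal transport from Lebesgue to Poisson}
One may instead choose territories of volume $\alpha$ which minimize the mean transport cost, as in Huesmann and Sturm \cite{HS}. The claimed set is again a union of balls, whose radii now solve a global optimization problem. We obtain the same results for the cost $\|x-y\|^p$, for every $p>0$.

\subsection{Some notation}\label{s-not}

The dimension $d\ge2$ is fixed. We write $|\cdot|$ for volume, $\|\cdot\|$ for the Euclidean norm, $B(x,r)$ and $\overline B(x,r)$ for open and closed balls, and $S_r$ for the sphere $\partial B(0,r)$. A \emph{cube} is a set $Q_z=z+[-1/2,1/2]^d$ with $z\in\Z^d$. A \emph{continuum} is a compact connected set. We write ``$A\lr A'$ in $G$'' if some continuum contained in $G$ meets both $A$ and $A'$.

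Let $G$ be a stationary random set, open or closed.
\begin{itemize}
\item $G$ \emph{percolates} if it has an unbounded connected component with positive probability.
\item $G$ \emph{percolates in a slab} if $G\cap(\R^2\times\,]-L,L[^{d-2})$ percolates for some $L$. When $d=2$, this means that $G$ percolates.
\item $G$ \emph{decays exponentially} if there are $c,C>0$ with $P(Q_0\lr S_r\text{ in }G)\le Ce^{-cr}$ for all $r$.
\end{itemize}

A \emph{configuration} is a locally finite subset $\chi$ of $\R^d$, whose elements are called \emph{centers}. We denote by $\chi_\lambda$ a Poisson process of density $\lambda$. A \emph{model} is a map of the form
\[
\Sigma(\chi)=\bigcup_{a\in\chi}B(a,r(a,\chi)),
\]
where the radius $r(a,\chi)\in\,]0,+\infty]$ is measurable and invariant under the isometries of $\R^d$. The model is \emph{increasing} if $r(a,\chi)\le r(a,\chi')$ whenever $a\in\chi\subset\chi'$. It has \emph{range} $R$, where $R\ge d$, if $r(a,\chi)$ is at most $R/2$ and depends only on $\chi\cap B(a,R/2)$. In that case, the event $\{x\in\Sigma(\chi)\}$ depends only on $\chi\cap B(x,R)$.

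\subsection{Boolean models with approximations of finite range}

Our abstract result concerns a model $\Sigma$ which is approached from above, up to rare errors, by models of finite range.

\begin{theorem}\label{th-abs}
Let $\lambda>0$, $r_0>0$ and $\gamma>d-1$. Let $\Sigma$ and $\Sigma_n$, $n\ge n_0$, be increasing models with the following properties:
\begin{itemize}
\item[\rm B0.] $\Sigma_n$ has range $2^n$, and its radii are at least $r_0$.
\item[\rm B1.] There is an increasing event $E_n$, depending only on $\chi\cap B(0,2^n)$, such that $P(\chi_\lambda\in E_n)\le\exp(-2^{n\gamma})$ and such that $\Sigma_{n+1}(\chi)\cap Q_0\subset\Sigma_n(\chi)$ for all $\chi\notin E_n$.
\item[\rm B2.] Every compact subset of $\Sigma(\chi)$ is contained in $\Sigma_n(\chi)$ for all large $n$.
\end{itemize}
Then, for every $\lambda'>\lambda$ and all large enough $n$:
\begin{enumerate}
\item Either $\Sigma(\chi_\lambda)$ decays exponentially, or $\Sigma_n(\chi_{\lambda'})$ percolates in a slab.
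\item Either $\Sigma(\chi_\lambda)^c$ percolates, or $\Sigma_n(\chi_{\lambda'})^c$ decays exponentially.
\end{enumerate}
\end{theorem}

\begin{remarks}\leavevmode
\begin{enumerate}
\item Assumption B1 asks for an inclusion, not for an equality. We never need to compute $\Sigma$ locally.
\item The proof, given in Section \ref{s-abs}, compares $\Sigma$ with a model of finite range. Comparisons of this type were used for Gaussian fields by Duminil-Copin, Goswami, Rodriguez and Severo \cite{DGRS} and by Severo \cite{S}. Here the errors are increasing events, and Harris' inequality replaces the analysis of pivotal points.
\end{enumerate}
\end{remarks}

\subsection{Boolean models with a volume constraint}\label{s-def}

A \emph{preference} is a continuous function $U:[0,+\infty[^2\to\R$, nondecreasing in its second variable, such that the set
\begin{equation}\label{ties}
\{x\in\R^d: U(\|x-a\|,t)=U(\|x-b\|,t')\}
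\end{equation}
has zero volume for all $a\ne b$ and all $t,t'$. Given a configuration $\chi$ and radii $t=(t_a)_{a\in\chi}$, each site chooses its preferred center among those whose ball contains it. Thus the \emph{territory} of $a$ is
\[
V_a(t)=\bigl\{x\in B(a,t_a): U(\|x-a\|,t_a)>U(\|x-b\|,t_b)\text{ for all }b\ne a\text{ with }x\in B(b,t_b)\bigr\}.
\]

Fix $\alpha>0$, called the \emph{appetite}. We want the smallest radii for which all territories have volume $\alpha$. Let $\eta$ be a finite configuration and let $0<\rho<\infty$. Call $t\in[0,\rho]^\eta$ \emph{admissible} if, for every $a\in\eta$, either $t_a=\rho$ or $|V_a(t)|\ge\alpha$. By Lemma \ref{l-basic} there is a least admissible vector, which we denote by $t(\eta,\alpha,\rho)$. For an arbitrary configuration $\chi$, set
\[
r^\alpha(a,\chi)=\sup\{t_a(\eta,\alpha,\rho): a\in\eta\subset\chi,\ \eta\text{ finite},\ \rho>0\}.
\]
Let $\Sigma^\alpha$ be the model with these radii. It is increasing, and it is nondecreasing in $\alpha$.

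\begin{theorem}\label{th-gen}
Let $U$ be a preference. Let $0<\lambda<\lambda'$ and $0<\alpha<\alpha'$, with $\lambda\alpha<1$.
\begin{enumerate}
\item The largest of the radii $r^\alpha(a,\chi_\lambda)$, $a\in\chi_\lambda\cap Q_0$, has moments of all orders. Almost surely, the balls of $\Sigma^\alpha(\chi_\lambda)$ form a locally finite family and every territory has volume $\alpha$.
\item Either $\Sigma^\alpha(\chi_\lambda)$ decays exponentially, or $\Sigma^{\alpha'}(\chi_{\lambda'})$ percolates in a slab.
\item Either $\Sigma^\alpha(\chi_\lambda)^c$ percolates, or $\Sigma^{\alpha'}(\chi_{\lambda'})^c$ decays exponentially.
\end{enumerate}
\end{theorem}

Call $U$ \emph{homogeneous} if, for some $p>0$, we have $U(cs,ct)=c^pU(s,t)$ for all $c>0$. Then
\begin{equation}\label{scaling}
\Sigma^\alpha(\chi_\lambda)\quad\text{has the law of}\quad\lambda^{-1/d}\,\Sigma^{\lambda\alpha}(\chi_1),
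\end{equation}
so that one parameter suffices. For $\alpha\in\,]0,1[$ we write $\Sigma(\alpha)=\Sigma^\alpha(\chi_1)$ and define
\[
\alpha_c=\sup\{\alpha<1:\Sigma(\alpha)\text{ does not percolate}\},\qquad
\alpha_c^*=\sup\{\alpha<1:\Sigma(\alpha)^c\text{ percolates}\},
\]
with $\sup\varnothing=0$. The next theorem is our main result.

\begin{theorem}\label{th-main}
Let $U$ be a homogeneous preference.
\begin{enumerate}
\item For all $\alpha\in\,]0,\alpha_c[$, the set $\Sigma(\alpha)$ decays exponentially.
\item For all $\alpha\in\,]\alpha_c,1[$, the set $\Sigma(\alpha)$ percolates in a slab.
\item For all $\alpha\in\,]\alpha_c^*,1[$, the set $\Sigma(\alpha)^c$ decays exponentially.
\item We have $0<\alpha_c\le\alpha_c^*$. If $d=2$, then $\alpha_c=\alpha_c^*$.
\end{enumerate}
\end{theorem}

\begin{remarks}\leavevmode
\begin{enumerate}
\item The set $\Sigma(\alpha)$ contains the ball of volume $\alpha$ around each center. Hence the decay in item 1 is not faster than exponential.
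\item The theorem says nothing at the thresholds themselves. We also do not address whether they are smaller than $1$; item 2 or item 3 is empty if the corresponding threshold equals $1$.
\end{enumerate}
\end{remarks}

Theorems \ref{th-gen} and \ref{th-main} are proved in Sections \ref{s-gen} and \ref{s-main}.

\subsection{Stable marriage of Poisson and Lebesgue}

We recall the definitions of \cite{HHP}. An \emph{allocation} with appetite $\alpha$ is a measurable map $\psi$, defined outside a null set of $\R^d$ and with values in $\chi\cup\{\infty\}$, such that $|\psi^{-1}(a)|\le\alpha$ for every center $a$. A site is \emph{claimed} if it is sent to a center. A pair $(x,a)$, with $\psi(x)$ defined and different from $a$, is \emph{unstable} if both of the following hold:
\begin{itemize}
\item $\psi(x)=\infty$, or $x$ is closer to $a$ than to $\psi(x)$;
\item $|\psi^{-1}(a)|<\alpha$, or $a$ is closer to $x$ than to some site of $\psi^{-1}(a)$.
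\end{itemize}
The allocation is \emph{stable} if it has no unstable pair. Almost surely, $\chi_1$ has a stable allocation, which is unique up to null sets \cite{HHP}. We take a version whose territories are open. Let $\mathcal C(\alpha)$ be the closure of the set of claimed sites, and let $D(\alpha)$ be the diameter of the component of the origin in $\mathcal C(\alpha)$. The earlier results are the following.

\begin{theorem}[\cite{FPV}]
The set $\mathcal C(\alpha)$ does not percolate when $\alpha$ is small. If $d$ is large, it percolates for some $\alpha<1$.
\end{theorem}

\begin{theorem}[\cite{G09}]
When $\alpha$ is small, $D(\alpha)$ has moments of all orders.
\end{theorem}

We show that the stable marriage corresponds to the preference $U(s,t)=-s$. This gives:

\begin{theorem}\label{th-marriage}
Let $U(s,t)=-s$ and $\alpha\in\,]0,1[$. Then $\mathcal C(\alpha)$ is almost surely the closure of $\Sigma(\alpha)$. If $\alpha<\alpha_c$, then $E(e^{cD(\alpha)})$ is finite for some $c>0$. If $\alpha>\alpha_c$, then $\mathcal C(\alpha)$ percolates in a slab.
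\end{theorem}

\subsection{Optimal transport from Lebesgue to Poisson}

Let $p>0$ and $\alpha\in\,]0,1[$. Consider the random allocations $\psi$ which are jointly stationary with $\chi_1$ and in which every territory has volume exactly $\alpha$. The \emph{cost} of $\psi$ is $E(\|\psi(0)\|^p;\ \psi(0)\ne\infty)$. Minimization problems of this kind were introduced and solved in \cite{HS}. We include the short argument which identifies the minimizer in our terms.

\begin{theorem}\label{th-ot}
There is an allocation of minimal cost, and it is unique up to null sets. Up to a null set, its claimed set is $\Sigma(\alpha)$ for the homogeneous preference $U(s,t)=t^p-s^p$. In particular, Theorem \ref{th-main} applies to it.
\end{theorem}

The proofs of the last two theorems are in Section \ref{s-ex}.

\section{Proof of Theorem \ref{th-abs} (approximations of finite range)}\label{s-abs}

\subsection{Some further notation and standard facts}

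The letters $c,C$ denote positive constants whose values may change. Harris' inequality states that increasing events of a Poisson process are positively correlated (see \cite{LP}). We also use two classical facts on continua (see \cite{N}).
\begin{itemize}
\item[T1.] If a continuum $K$ meets a closed set $Y$ and $x\in K\setminus Y$, then the closure of the component of $x$ in $K\setminus Y$ meets $Y$.
\item[T2.] The nonempty continua contained in a given compact set form a compact space for the Hausdorff distance.
\end{itemize}
By T1, for $r\ge d$, the property ``$Q_0\lr S_r$ in $G$'' depends only on $G\cap\overline B(0,r)$. Suppose that $G$ is closed, or is a locally finite union of open balls. Then this property holds for all $r\ge d$ if and only if an unbounded component of $G$ meets $Q_0$. For closed sets this follows from T1 and T2. For unions of balls it holds because only finitely many components meet $Q_0$.

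\subsection{Proof of the key comparison}

Fix $r\ge d$. In this subsection, $\mathcal A$ is one of the following two increasing families of open sets:
\[
\{G: Q_0\lr S_r\text{ in }G\},\qquad\{G:\text{it is false that }Q_0\lr S_r\text{ in }G^c\}.
\]

\begin{prop}\label{p-key}
Assume {\rm B0} and {\rm B1}, and let $\lambda_1>\lambda$. For all large $n$, one can construct Poisson processes $\chi\subset\chi'$ of densities $\lambda$ and $\lambda_1$, and a random union $\mathcal B$ of countably many open balls, with the following properties:
\begin{enumerate}
\item The law of $(\chi,\mathcal B)$ is invariant under the translations of $\Z^d$.
\item The boundary of each of these balls is contained in $\Sigma_n(\chi')$.
\item For all $N>n$, all $r\ge d$ and both choices of $\mathcal A$,
\[
P(\Sigma_N(\chi)\in\mathcal A)\le P(\Sigma_n(\chi)\cup\mathcal B\in\mathcal A).
\]
\end{enumerate}
\end{prop}

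\subsubsection*{Ideas of the proof}
The errors between $\Sigma_{j+1}$ and $\Sigma_j$ are rare, but they are correlated with $\Sigma_j$. We replace each error by an independent ball, large enough to hide everything that is correlated with it. For connections, a ball is no more useful than its boundary. Covering that boundary with extra centers has a cost of surface order, which explains the condition $\gamma>d-1$.

\begin{proof}
Let $\chi$ be a Poisson process of density $\lambda$. Choose an integer $h>\sqrt d/r_0$, and call \emph{cells} the closed boxes of the grid $h^{-1}\Z^d$. For $j\ge n$ and $z\in\Z^d$, let $B_{j,z}=B(z,3\cdot2^j)$. At most $C2^{j(d-1)}$ cells meet $\partial B_{j,z}$. Let $\zeta_{j,z}$ be a Poisson process of density $2^{-j(d+1)}$ on their union. All these processes are independent.

Call $B_{j,z}$ \emph{active} if each of these cells contains a point of $\zeta_{j,z}$. This has probability at least $\exp(-Cj2^{j(d-1)})$, which exceeds $P(\chi\in E_j)$ for all $j\ge n$ if $n$ is large. Let $\mathcal B$ be the union of the active balls.

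The superposition of the $\zeta_{j,z}$ has density at most $\sum_{j\ge n}C2^{jd}2^{-j(d+1)}$, which is less than $\lambda_1-\lambda$ for large $n$. Adding it to $\chi$, together with one more independent Poisson process, we obtain $\chi'$. By B0, a cell which contains a point of $\chi'$ is contained in $\Sigma_n(\chi')$. Items 1 and 2 follow.

Let $\mathcal B_j$ be the union of the active balls $B_{j,z}$, $z\in\Z^d$. We claim that, for every deterministic open set $O$,
\begin{equation}\label{onestep}
P(\Sigma_{j+1}(\chi)\cup O\in\mathcal A)\le P(\Sigma_j(\chi)\cup\mathcal B_j\cup O\in\mathcal A).
\end{equation}
Item 3 follows by applying \eqref{onestep} for $j=N-1,\dots,n$, conditionally on the balls of the higher levels.

By B1 and translation invariance,
\begin{equation}\label{errors}
\Sigma_{j+1}(\chi)\cup O\ \subset\ \Sigma_j(\chi)\cup O\cup\bigcup_{z\in\Z^d:\ \chi-z\in E_j}B(z,d).
\end{equation}
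Only finitely many balls $B(z,d)$ meet $\overline B(0,r)$, and we discard the others. We treat the remaining indices one at a time. For each $z$, we replace the term ``$B(z,d)$ if $\chi-z\in E_j$'' by the term ``$B_{j,z}$ if it is active''. It suffices to check that one replacement does not decrease the probability of $\mathcal A$.

Let $G$ be the union of all the other terms on the right of \eqref{errors}, some of which have already been replaced. It is an increasing function of $\chi$. Since $\Sigma_j$ has range $2^j\ge d$ and $E_j$ depends only on $B(0,2^j)$, the set $G\setminus B_{j,z}$ does not depend on $\chi\cap B(z,2^j)$. Condition on $\chi\setminus B(z,2^j)$ and on the $\zeta_{j,z'}$ with $z'\ne z$, and let $P'$ be the conditional probability. The set $G\cup B_{j,z}$ is now fixed. If it is not in $\mathcal A$, the probability of $\mathcal A$ is zero before and after the replacement. Otherwise, the probability before the replacement is at most
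\[
P'(G\in\mathcal A)+P'(G\notin\mathcal A,\ \chi-z\in E_j)
\le P'(G\in\mathcal A)+P'(G\notin\mathcal A)\,P(\chi\in E_j),
\]
by Harris' inequality for $\chi\cap B(z,2^j)$. The probability after the replacement equals
\[
P'(G\in\mathcal A)+P'(G\notin\mathcal A)\,P(B_{j,z}\text{ is active}),
\]
which is at least as large. This proves \eqref{onestep}.
\end{proof}

\begin{lemma}\label{l-hull}
Let $G$ be open, and let $\mathcal B$ be a union of open balls whose boundaries are contained in $G$. Every continuum in $G\cup\mathcal B$ lies in the convex hull of a single component of $G$.
\end{lemma}

\begin{proof}
By compactness, we may assume that there are finitely many balls. Consider one ball $B$. As $d\ge2$, its boundary is connected, so it lies in one component $K$ of $G$. Every other component of $G$ is inside $B$ or disjoint from $\overline B$. Hence each component of $G\cup B$ is either a component of $G$ or the set $K\cup B$, which lies in the convex hull of $K$. We conclude by induction on the number of balls.
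\end{proof}

\subsection{Models of finite range: exponential decay}

In this subsection and the next one, $F$ is an increasing model of range $R$ whose radii are at least $r_0$. The following proposition is proved by the method of Duminil-Copin, Raoufi and Tassion \cite{DRTv}.

\begin{prop}\label{p-sub}
If $F(\chi_{\mu})$ does not percolate, then $F(\chi_{\lambda})$ decays exponentially for all $\lambda\in\,]0,\mu[$. If $F(\chi_{\mu})^c$ does not percolate, then $F(\chi_{\lambda})^c$ decays exponentially for all $\lambda>\mu$.
\end{prop}

\begin{proof}
Let $G$ stand for $F$ or for its complement, and let $I$ be the closed interval between $\mu$ and $\lambda$. For $u\in I$ and an integer $r\ge d$, let $f$ be the indicator of $\{Q_0\lr S_r\text{ in }G(\chi_u)\}$ and let $\theta_r(u)=E(f)$. Set $\theta_k=1$ for $0\le k<d$, and $\sigma_r=\sum_{k<r}\theta_k$. On $I$, the function $\theta_r$ is monotone and is largest at $\mu$. By assumption, $\theta_r(\mu)\to0$.

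The function $f$ depends on finitely many of the independent variables $\chi_u\cap Q_z$. The inequality of O'Donnell, Saks, Schramm and Servedio \cite{OSSS} (see \cite{DRTv} for this form) states that, for any algorithm which determines $f$ by querying these variables one at a time,
\begin{equation}\label{osss}
\theta_r(1-\theta_r)\le\sum_z\delta_z\,\mathrm{Inf}_z .
\end{equation}
Here $\delta_z$ is the probability that $Q_z$ is queried, and $\mathrm{Inf}_z$ is the probability that resampling $Q_z$ changes $f$.

\emph{Influences.} Let $g_z(j)$ be the mean of $f$ given that $Q_z$ contains $j$ points, and let $N$ be a Poisson variable of mean $u$. The increments $g_z(j+1)-g_z(j)$ all have the same sign, and
\[
|\theta_r'(u)|=\sum_z\sum_{j\ge0}P(N=j)\,|g_z(j+1)-g_z(j)|.
\]
If resampling $Q_z$ changes $f$, then one of the two samples gives a value different from the one obtained by emptying $Q_z$. By monotonicity,
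\[
\mathrm{Inf}_z\le2E|g_z(N)-g_z(0)|=2\sum_{j\ge0}P(N>j)\,|g_z(j+1)-g_z(j)|.
\]
As $P(N>j)\le e^uP(N=j)$, we get $\sum_z\mathrm{Inf}_z\le C|\theta_r'|$ on $I$.

\emph{Algorithms.} Fix an integer $s\in[d,r]$. Among the cubes which meet $\overline B(0,r)$, first mark those which meet $S_s$. Then, as long as an unmarked one is joined to $S_s$ in the part of $G$ covered by marked cubes, mark it. Each time a cube is marked, query all the cubes within distance $R$ of it; this determines $G$ in the marked cube. By T1, when the algorithm stops, every continuum in $G\cap\overline B(0,r)$ which meets $S_s$ is covered by marked cubes. Thus $f$ is determined.

The cube $Q_z$ is marked with probability at most $\theta_k$, where $k$ is the integer part of $|\,\|z\|-s\,|$. Hence the sum over $s$ of $\delta_z$ is at most $C\sigma_r$. Summing \eqref{osss} over $s$, we find $r_1$ such that
\begin{equation}\label{diff}
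|\theta_r'|\ge c\,\frac{r}{\sigma_r}\,\theta_r\qquad\text{on $I$, for all }r\ge r_1.
\end{equation}

\emph{Integration.} Let $\mu,u_1,u_2,\lambda$ divide $I$, in this order, into three equal parts. We have $\theta_r/\sigma_r\ge\log(\sigma_{r+1}/\sigma_r)$. Divide \eqref{diff} by $r$, sum over $r_1\le r<m$, and integrate between $\mu$ and $u_1$. This gives
\[
c\,(\log\sigma_m(u_1)-\log r_1)\le\sum_{r_1\le r<m}\frac{\theta_r(\mu)}{r}=o(\log m).
\]
So $\sigma_m(u_1)\le\sqrt m$ for large $m$. Integrating \eqref{diff} between $u_1$ and $u_2$ now yields $\theta_r(u_2)\le e^{-c\sqrt r}$ for large $r$. Thus $\sigma_r(u_2)$ is bounded. A last integration, between $u_2$ and $\lambda$, yields $\theta_r(\lambda)\le e^{-cr}$ for $r\ge r_1$.
\end{proof}

\subsection{Models of finite range: percolation in a slab}

We adapt the renormalization of Grimmett and Marstrand \cite{GM}. As in Martineau and Tassion \cite{MT}, each step starts from the whole explored cluster. Rotation invariance allows us to aim directly at the next vertex.

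\begin{prop}\label{p-sup}
If $F(\chi_\mu)$ percolates, then $F(\chi_{\lambda})$ percolates in a slab for all $\lambda>\mu$.
\end{prop}

\begin{proof}
Fix $\mu_1\in\,]\mu,\lambda[$ and set $\delta=(\lambda-\mu_1)/200$. For a configuration $\zeta$, write $Z(\zeta)=\bigcup_{a\in\zeta}B(a,r_0)$, so that $Z(\zeta)\subset F(\zeta)$. Let $\varepsilon>0$ be small; it is chosen in Step 3 in terms of $d,R,r_0,\mu,\mu_1,\delta$ only.

\emph{Step 1: aiming from a ball.} There is $\ell$ such that, whenever $n=\|x-w\|>\ell$, the event
\[
A_x=\{\overline B(x,\ell)\lr B(w,n/20)\text{ in }F(\chi_\mu)\cap\overline B(x,n)\}
\]
has probability at least $1-\varepsilon$. Indeed, cover $\partial B(x,n)$ by $m=m(d)$ balls of radius $n/20$ centered on it. The $m$ corresponding events are increasing and have the same probability. One of them occurs if an unbounded component meets $\overline B(x,\ell)$. By Harris' inequality, $(1-P(A_x))^m$ is at most the probability that no unbounded component meets $\overline B(0,\ell)$. By ergodicity, this tends to $0$ as $\ell\to\infty$.

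\emph{Step 2: aiming from a large set.} Let $q>0$ be the probability of the increasing event $G_x=\{\overline B(x,\ell)\subset Z(\chi_\mu)\}$. Choose $k$ such that a binomial variable with parameters $(k,q)$ is less than $kq/2$ with probability at most $\varepsilon$. Let $L$ be large compared with $R$ and $k(\ell+r_0)$. Let $v,w$ be at distance $L$, and put
\[
D=B(v,2L),\qquad T=B(w,L/16).
\]
Let $K$ be a bounded connected set which meets both $B(v,L/8)$ and $\partial B(v,L/4)$. We claim that
\begin{equation}\label{aim}
P(K\lr T\text{ in }F(\chi_\mu)\cap D)\ge1-3\varepsilon.
\end{equation}
The set $K\cap B(v,L/4)$ contains $k$ points $x$ at mutual distances at least $2\ell+2r_0$. Their events $G_x$ are independent. If $G_x\cap A_x$ occurs for one of them, then the connection in \eqref{aim} occurs. So, if it fails, either fewer than $kq/2$ of the $G_x$ occur, or at least $kq/2$ of the $G_x\cap A_x^c$ occur. Harris' inequality gives $P(G_x\cap A_x^c)\le q\varepsilon$, and Markov's inequality gives \eqref{aim}.

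\emph{Step 3: restarting from an explored set.} Keep $v,w,K$ as in Step 2. Let $H(K)$ be the union of the cubes within distance $2R$ of $K$. Let $\chi$ be arbitrary in $H(K)$ and Poisson of density $\mu_1$ outside. Let $\zeta$ be an independent Poisson process of density $\delta$ on a bounded set containing $B(v,3L)$. Let $K'$ be the component containing $K$ of
\begin{equation}\label{grow}
K\cup(F(\chi)\cap D)\cup Z(\zeta).
\end{equation}
We claim that $K'$ meets $B(w,L/8)$ with probability at least $9/10$.

We may assume that $K$ misses $B(w,L/8)$. Then $T$ is contained in $W=\{x\in D:\dist(x,K)\ge4R\}$. Call \emph{contact} a cube which is within distance $4R$ of $K$ and is joined to $T$ in $F(\chi)\cap W$. The number $J$ of contacts does not depend on $\chi\cap H(K)$. To bound it, we may therefore take $\chi$ Poisson of density $\mu_1$ everywhere.

Empty each cube independently with probability $\beta$, and let $\chi^\circ$ be the result. If $\beta=\beta(\mu,\mu_1)>0$ is small, then $\chi^\circ$ stochastically dominates $\chi_\mu$. Indeed, for Poisson variables $N_\mu$ and $N_{\mu_1}$, the ratios $P(N_\mu\ge i)/P(N_{\mu_1}\ge i)$, $i\ge1$, are less than $1$ and tend to $0$.

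A path from $T$ to $K$ in $F(\chi^\circ)\cap D$ is in a contact when it first comes within distance $4R$ of $K$. There is thus no such path if all the cubes within distance $R$ of the contacts have been emptied. By \eqref{aim}, for every $j$,
\[
\beta^{Cj}P(J\le j)\le3\varepsilon,\qquad C=C(d,R).
\]
If $J>j$, we can select at least $j/C$ contacts $Q_z$ whose centers are at mutual distances at least $14R$. The events $\{\overline B(z,6R)\subset Z(\zeta)\}$ are then independent, and have a common probability $q'>0$ depending only on $d,R,r_0,\delta$. Each of them joins $K$ to $T$ in the set \eqref{grow}. The probability of failure is therefore at most $3\varepsilon\beta^{-Cj}+(1-q')^{j/C}$. We choose $j$, and then $\varepsilon$, so that this is at most $1/10$.

\emph{Step 4: exploration.} Consider the square lattice $L\Z^2\times\{0\}^{d-2}$. Let $\chi$ be Poisson of density $\mu_1$. For each edge $e$, let $\zeta_e$ be an independent Poisson process of density $\delta$ on the ball of radius $4L$ about the midpoint of $e$. Each point lies in fewer than $200$ of these balls. So we may assume that $\chi$ and all the $\zeta_e$ are contained in $\chi_\lambda$.

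Start with $K=K_0=\overline B(0,L/4)$. Say that a vertex $v$ is \emph{reached} if $K$ meets $B(v,L/8)$. At each step, take the first untested edge $e=vw$, in a fixed order, such that $v$ is reached and $w$ is not. Test it by replacing $K$ with the set $K'$ of Step 3, built with $\zeta=\zeta_e$. The test succeeds if $w$ is then reached. Stop if there is no such edge. Since $K$ is connected and contains $K_0$, it always satisfies the assumption of Step 2.

The set \eqref{grow} has finitely many components, so $K'$ is open and closed in it. Changing $\chi$ outside $H(K')$ does not change $F(\chi)$ at distance less than $R$ from $K'$, and hence does not change $K'$. By induction, the past of the exploration is determined by $\chi\cap H(K)$ and by the $\zeta_e$ already used. Given these data, $\chi$ is still Poisson outside $H(K)$. By Step 3, each test succeeds with conditional probability at least $9/10$.

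We can thus couple the exploration with Bernoulli bond percolation of parameter $9/10$ so that every tested open edge is a success. If the exploration stops, the open cluster of $0$ is contained in the finite set of reached vertices. So, with positive probability, it never stops. The union of the sets $K$ is then unbounded, connected, and contained in
\[
K_0\cup\bigl(F(\chi_\lambda)\cap(\R^2\times\,]-5L,5L[^{d-2})\bigr).
\]
The second set is a locally finite union of open convex sets. Only finitely many of its components touch $K_0$, and one of them is unbounded.
\end{proof}

\subsection{Proof of Theorem \ref{th-abs}}

Fix $\lambda<\lambda_1<\lambda_2<\lambda'$. Let $n$ be large, and let $\chi,\chi',\mathcal B$ be given by Proposition \ref{p-key}.

\emph{Proof of item 1.} If $\Sigma_n(\chi_{\lambda_2})$ percolates, we apply Proposition \ref{p-sup}. Otherwise, $\Sigma_n(\chi')$ decays exponentially, by Proposition \ref{p-sub}. By B2, Fatou's lemma and Proposition \ref{p-key},
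\[
P(Q_0\lr S_r\text{ in }\Sigma(\chi))\le\liminf_NP(Q_0\lr S_r\text{ in }\Sigma_N(\chi))\le P(Q_0\lr S_r\text{ in }\Sigma_n(\chi')\cup\mathcal B).
\]
On the last event, Lemma \ref{l-hull} provides a component $K$ of $\Sigma_n(\chi')$ whose convex hull meets $Q_0$ and $S_r$. Almost surely $K$ is bounded. Let $m$ be the integer part of its diameter. Then $m\ge r-d-1$ and $K\subset B(0,m+1+d)$. For large $r$, some cube $Q_z$ meeting this ball is therefore joined to $\partial B(z,m/3)$ in $\Sigma_n(\chi')$. The probability is at most
\[
\sum_{m\ge r-d-1}Cm^de^{-cm},
\]
which decays exponentially in $r$.

\emph{Proof of item 2.} Suppose that $Q_0\lr S_r$ in $\Sigma_N(\chi)^c$ for infinitely many $N$. By T2, a subsequence of the corresponding continua in $\overline B(0,r)$ converges. By B2, the limit avoids $\Sigma(\chi)$. Proposition \ref{p-key} and Fatou's lemma thus give
\[
P\bigl(Q_0\lr S_r\text{ in }(\Sigma_n(\chi)\cup\mathcal B)^c\bigr)\le\limsup_NP(Q_0\lr S_r\text{ in }\Sigma_N(\chi)^c)\le P(Q_0\lr S_r\text{ in }\Sigma(\chi)^c).
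\]
Assume that $\Sigma(\chi)^c$ does not percolate. The right-hand side tends to $0$, so $(\Sigma_n(\chi)\cup\mathcal B)^c$ has no unbounded component. An unbounded connected subset of $\Sigma_n(\chi')^c$ avoids $\Sigma_n(\chi)$. It also avoids the boundaries of the balls of $\mathcal B$, and hence the balls themselves. So $\Sigma_n(\chi')^c$ does not percolate, and Proposition \ref{p-sub} completes the proof. \qed

\section{Proof of Theorem \ref{th-gen} (volume constraint)}\label{s-gen}

\subsection{Finite configurations}

Let $\eta$ be finite. Since the sets \eqref{ties} are null, the territories $V_a(t)$ partition $\bigcup_aB(a,t_a)$ up to a null set. For the same reason, by dominated convergence, $|V_a(t)|$ is continuous in the radii and in the positions of the centers. The set $V_a(t)$ is nondecreasing in $t_a$ and nonincreasing in the other radii. More generally, for two vectors $t,t'$, we have, up to a null set,
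\begin{equation}\label{subst}
\bigcup_{b\in E}V_b(t')\subset\bigcup_{b\in E}V_b(t),\qquad\text{where }E=\{b:t_b>t'_b\}.
\end{equation}
Indeed, let $x\in V_b(t')$ with $b\in E$. When we pass from $t'$ to $t$, the ball of $b$ still contains $x$ and the value of $U$ for $b$ does not decrease. The balls and the values of the centers outside $E$ do not increase. So $x$ is still covered, and no center outside $E$ can win it. This is the substitution property familiar from matching markets \cite{KC}.

Write $A(\eta,\alpha,\rho)$ for the union of the balls with radii $t(\eta,\alpha,\rho)$. Let $r_0$ be the radius of a ball of volume $\alpha$.

\begin{lemma}\label{l-basic}
There is a least admissible vector $t=t(\eta,\alpha,\rho)$. Moreover:
\begin{enumerate}
\item $|V_a(t)|\le\alpha$, with equality if $t_a<\rho$. In particular, $t_a\ge\min(r_0,\rho)$.
\item $t_a(\eta,\alpha,\rho)$ is nondecreasing in $\eta$, in $\alpha$ and in $\rho$.
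\item Adding a center to $\eta$ increases the volume of $A(\eta,\alpha,\rho)$ by at most $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set of admissible vectors is compact and contains $(\rho,\dots,\rho)$. It is stable under coordinatewise minimum, because $|V_a|$ is nonincreasing in the radii of the other centers. So the admissible vector which minimizes $\sum_at_a$ is the least one. It is lower semicontinuous in the positions, and hence measurable.

If $|V_a(t)|>\alpha$, a small decrease of $t_a$ keeps $t$ admissible, which is impossible. This proves item 1.

Let $\eta\subset\eta'$, $\alpha\le\alpha'$ and $\rho\le\rho'$. If $t'$ is admissible for $(\eta',\alpha',\rho')$, then $(\min(t'_a,\rho))_{a\in\eta}$ is admissible for $(\eta,\alpha,\rho)$. This proves item 2.

For item 3, it suffices to see that no old territory gains volume when a center is added. If $t_a<\rho$, the territory of $a$ already has the maximal volume $\alpha$. If $t_a=\rho$, this radius stays the same and the other radii do not decrease.
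\end{proof}

\subsection{Proof of the locality lemma}

The next lemma is the heart of the paper. It is deterministic, and it assumes nothing about $\eta$ far from $a$.

\begin{lemma}\label{l-local}
Let $\eta,\eta'$ be finite configurations, and let $\alpha<\alpha'$ and $\rho'\le\rho$. Put $t=t(\eta,\alpha,\rho)$ and $t'=t(\eta',\alpha',\rho')$. Let $a\in\eta$ and let $k\ge1$ be an integer. Assume that:
\begin{enumerate}
\item $\eta\cap\overline B(a,2k\rho)\subset\eta'$;
\item $t'_b<\rho'$ for all $b\in\eta'$;
\item $\card(\eta\cap\overline B(a,2k\rho))<(\alpha'/\alpha)^k$.
\end{enumerate}
Then $t_a\le t'_a$.
\end{lemma}

\begin{proof}
Extend $t$ and $t'$ by $0$ to $\eta\cup\eta'$; this changes no territory. Let
\[
E=\{b:t_b>t'_b\}\subset\eta,\qquad E^{(j)}=E\cap\overline B(a,2j\rho).
\]
Let $0\le j<k$. By the first two assumptions, each $b\in E^{(j)}$ satisfies $|V_b(t')|=\alpha'$. By \eqref{subst}, almost every site of $V_b(t')$ belongs to $V_{b'}(t)$ for some $b'\in E$. Such a site is within distance $\rho$ of both $b$ and $b'$, so $b'\in E^{(j+1)}$. As $|V_{b'}(t)|\le\alpha$, we obtain
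\[
\alpha'\card(E^{(j)})\le\alpha\card(E^{(j+1)}).
\]
If $a\in E$, this gives $\card(E^{(k)})\ge(\alpha'/\alpha)^k$, against the third assumption.
\end{proof}

\subsection{Large balls are rare}

We use the following inequality of Wu \cite[Proposition 3.1]{W}. Let $\Phi$ be an integrable function of a Poisson process whose intensity measure has total mass $m$. Suppose that adding a point always increases $\Phi$ by an amount in $[0,\beta]$. Then, for all $s>0$,
\begin{equation}\label{wu}
P(\Phi\ge E(\Phi)+s)\le\exp\Bigl(-\frac{s}{2\beta}\log\Bigl(1+\frac{s}{\beta m}\Bigr)\Bigr).
\end{equation}
For the stable marriage, radii were already bounded by a concentration argument in \cite{HHPt}.

\begin{lemma}\label{l-rare}
Let $\lambda\bar\alpha<1$. There are $c,C>0$ such that, for all $\alpha\le\bar\alpha$ and all $R\ge\rho\ge d$,
\[
P\bigl(t_b(\chi_\lambda\cap B(0,R),\alpha,\rho)=\rho\text{ for some }b\bigr)\le CR^d\exp(-c\rho^{2d}/R^d).
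\]
\end{lemma}

\begin{proof}
For a bounded set $X$, write $A_X=A(\chi_\lambda\cap X,\alpha,\rho)$. Fix $x$ and let $q=P(x\in A_{B(0,R)})$. For $y\in B(0,L)$, we have $P(x+y\in A_{B(y,R)})=q$ and $A_{B(y,R)}\subset A_{B(0,L+R)}$. Integrating over $y$, we get
\[
q\,|B(0,L)|\le E|A_{B(0,L+R)}|\le\alpha\lambda\,|B(0,L+R)|.
\]
Letting $L\to\infty$ gives $q\le\lambda\bar\alpha$.

For $z\in\Z^d$, let $B_z=B(z,\rho/2)$ and $\Phi=|A_{B(0,R)}\cap B_z|$. We have just seen that $E(\Phi)\le\lambda\bar\alpha|B_z|$. By Lemma \ref{l-basic}, inequality \eqref{wu} applies with $\beta=\bar\alpha$ and $m=\lambda|B(0,R)|$. Take $s=(1-\lambda\bar\alpha)|B_z|$. Since $s/m$ is bounded, we get
\[
P(B_z\subset A_{B(0,R)})\le\exp(-c\rho^{2d}/R^d).
\]
Finally, a ball of radius $\rho$ centered in $B(0,R)$ contains $B_z$ for some $z\in\Z^d\cap B(0,2R)$.
\end{proof}

\subsection{Proof of Theorem \ref{th-gen}}

We check the assumptions of Theorem \ref{th-abs} for $\Sigma=\Sigma^\alpha$. Let $\kappa=1/(4d)$ and
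\[
\rho_n=2^{n(1-\kappa)},\qquad\alpha_n=\alpha\prod_{j\ge n}(1+2^{-j\kappa/2}).
\]
The sequence $\alpha_n$ decreases to $\alpha$. Fix $\bar\alpha\in\,]\alpha,\alpha'[$ with $\lambda\bar\alpha<1$. We only consider large $n$, so that $\alpha_n\le\bar\alpha$. Let $\Sigma_n$ be the model with radii
\[
r_n(a,\chi)=t_a\bigl(\chi\cap B(a,2^{n-1}),\alpha_n,\rho_n\bigr).
\]
By Lemma \ref{l-basic}, this model is increasing, it satisfies B0, and
\begin{equation}\label{sandwich}
r^\alpha(a,\chi)\le\liminf_nr_n(a,\chi),\qquad r_n(a,\chi)\le r^{\alpha'}(a,\chi).
\end{equation}
The first inequality implies B2.

We turn to B1. Let $E_n$ be the event that
\[
\card(\chi\cap B(0,2^n))\ge2^{n(d+1)}\qquad\text{or}\qquad t_b(\chi\cap B(0,2^n),\alpha_n,\rho_n)=\rho_n\text{ for some }b.
\]
It is increasing and depends only on $\chi\cap B(0,2^n)$. We have $\rho_n^{2d}/2^{nd}=2^{n(d-1/2)}$. Lemma \ref{l-rare} and the Chernoff bound for Poisson variables thus give $P(\chi_\lambda\in E_n)\le\exp(-2^{n\gamma})$ for large $n$, with $\gamma=d-3/4$. We claim that
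\begin{equation}\label{decrease}
r_{n+1}(a,\chi)\le r_n(a,\chi)\qquad\text{if }\chi\notin E_n\text{ and }a\in\chi\cap B(0,2^{n-1}).
\end{equation}
To see this, apply Lemma \ref{l-local} to the vectors
\[
t=t(\chi\cap B(a,2^n),\alpha_{n+1},\rho_{n+1}),\qquad t'=t(\chi\cap B(a,2^{n-1}),\alpha_n,\rho_n),
\]
with $k=\lfloor2^n/(5\rho_{n+1})\rfloor$. The first assumption holds because $2k\rho_{n+1}<2^{n-1}$. The second one holds by monotonicity, because $B(a,2^{n-1})\subset B(0,2^n)$ and $\chi\notin E_n$. The third one holds because $\chi\notin E_n$ and $k\ge2^{n\kappa}/10-1$, so that, for large $n$,
\[
(\alpha_n/\alpha_{n+1})^k=(1+2^{-n\kappa/2})^k\ge2^{n(d+1)}.
\]
This proves \eqref{decrease}. For large $n$, every ball of $\Sigma_{n+1}$ which meets $Q_0$ is centered in $B(0,2^{n-1})$. Hence B1 holds.

By \eqref{sandwich}, we have $\Sigma_n\subset\Sigma^{\alpha'}$. Items 2 and 3 now follow from Theorem \ref{th-abs}.

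It remains to prove item 1. If none of the events $E_j$, $j\ge n$, occurs, then \eqref{sandwich} and \eqref{decrease} give $r^\alpha(a,\chi)\le\rho_n$ for all $a\in\chi\cap Q_0$. The largest of these radii therefore has moments of all orders. By the Borel--Cantelli lemma, every bounded set almost surely meets only finitely many balls.

As $L\to\infty$, the vectors $t(\chi_\lambda\cap B(0,L),\alpha,L)$ increase to the radii $r^\alpha$. For fixed $a$ and large $L$, the radius of $a$ is less than $L$, so its territory has volume $\alpha$. Only a fixed finite set of centers can affect this territory. By continuity, its volume is also $\alpha$ in the limit. \qed

\section{Proof of Theorem \ref{th-main} (thresholds)}\label{s-main}

\emph{Proof of items 1, 2 and 3.} The three properties defined in Section \ref{s-not} are invariant under dilations. So, by \eqref{scaling} and Theorem \ref{th-gen}, the following hold for all $0<\alpha_1<\alpha_2<1$:
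\begin{itemize}
\item $\Sigma(\alpha_1)$ decays exponentially, or $\Sigma(\alpha_2)$ percolates in a slab;
\item $\Sigma(\alpha_1)^c$ percolates, or $\Sigma(\alpha_2)^c$ decays exponentially.
\end{itemize}
For item 1, take $\alpha_1=\alpha$ and $\alpha_2<\alpha_c$. For item 2, take $\alpha_2=\alpha$ and $\alpha_1>\alpha_c$. For item 3, take $\alpha_2=\alpha$ and $\alpha_1>\alpha_c^*$.

\emph{Proof that $\alpha_c>0$.} Suppose that $0\lr S_r$ in $\Sigma(\alpha)$. By compactness, the same holds in $A(\eta,\alpha,\rho)$ for some finite $\eta\subset\chi_1$ and some $\rho\ge r_0$. Let $K$ be the component of $0$ in this set, and let $m$ be the number of centers of $\eta$ in $K$. Then $|K|\le m\alpha$. Each point of $K$ lies in a ball of radius $r_0$, and thus of volume $\alpha$, contained in $K$. Hence the number $N$ of closed boxes of the grid $r_0\Z^d$ which meet $K$ is at most $c_dm$, where $c_d$ depends only on $d$.

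The union of these boxes is connected, contains $0$, and holds at least $N/c_d$ points of $\chi_1$. Moreover $N\ge r/(r_0\sqrt d)$. There are at most $C_d^N$ such unions of $N$ boxes. By the Chernoff bound, for small $\alpha$,
\[
P(0\lr S_r\text{ in }\Sigma(\alpha))\le\sum_{N\ge r/(r_0\sqrt d)}C_d^N\,(e\,c_d\,r_0^d)^{N/c_d}.
\]
If $\alpha$, and hence $r_0$, is small enough, this tends to $0$ as $r\to\infty$.

\emph{Proof that $\alpha_c\le\alpha_c^*$.} Let $\alpha\in\,]\alpha_c^*,1[$. In a coordinate plane, consider the rectangles $[0,2^{k+1}]\times[0,2^k]$ for even $k$ and $[0,2^k]\times[0,2^{k+1}]$ for odd $k$. By planar duality, if $\Sigma(\alpha)$ does not cross the $k$th rectangle in the long direction, then a continuum of $\Sigma(\alpha)^c$ crosses it in the short direction. By item 3, these events have summable probabilities. So all but finitely many of the long crossings exist. Consecutive ones intersect, and $\Sigma(\alpha)$ percolates.

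\emph{Proof that $\alpha_c^*\le\alpha_c$ when $d=2$.} Let $\mathrm{Cr}(m,n)$ be the event that $[-m,m]\times[-n,n]$ is crossed from left to right. K\"ohler-Schindler and Tassion \cite[Theorem 1]{KST} proved that there is an increasing homeomorphism $\phi$ of $[0,1]$ such that
\begin{equation}\label{rsw}
P(\mathrm{Cr}(3n,n))\ge\phi\bigl(P(\mathrm{Cr}(n,3n))\bigr)\qquad\text{for all integers }n\ge1,
\end{equation}
for every bond percolation on $\Z^2$ which is positively associated and invariant under the symmetries of the lattice. Apply this to the edges of $2^{-k}\Z^2$ which are contained in $\Sigma(\alpha)$. Since $\Sigma(\alpha)$ is open, it crosses a rectangle with integer corners if and only if these edges do so for all large $k$. Thus \eqref{rsw} holds for $\Sigma(\alpha)$.

Let $\alpha\in\,]\alpha_c,1[$. By ergodicity, with probability tending to $1$, a path of $\Sigma(\alpha)$ goes from $[-n,n]^2$ to the boundary of $[-3n,3n]^2$. Such a path crosses one of four $2n\times6n$ rectangles in the short direction. By Harris' inequality, $P(\mathrm{Cr}(n,3n))\to1$. By \eqref{rsw}, with probability tending to $1$, all four rectangles are crossed in the long direction. Then $\Sigma(\alpha)$ contains a circuit around $]-n,n[^2$. Hence $\Sigma(\alpha)^c$ does not percolate. \qed

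\section{Proofs of Theorems \ref{th-marriage} and \ref{th-ot} (marriage and transport)}\label{s-ex}

Both functions $U$ are homogeneous preferences. For $U(s,t)=-s$, the set \eqref{ties} is a hyperplane. For $U(s,t)=t^p-s^p$, it is a level set of $x\mapsto\|x-a\|^p-\|x-b\|^p$. This function is analytic and nonconstant on the connected set $\R^d\setminus\{a,b\}$, so its level sets are null.

Let $\alpha\in\,]0,1[$. Write $r(a)=r^\alpha(a,\chi_1)$, and let $V_a$ be the corresponding territories. By Theorem \ref{th-gen}, they are open, have volume $\alpha$, and fill $\Sigma(\alpha)$ up to a null set. Define $\psi_0=a$ on $V_a$, and $\psi_0=\infty$ outside the closure of $\Sigma(\alpha)$. This is an allocation.

\begin{proof}[Proof of Theorem \ref{th-marriage}]
Suppose that $(x,a)$ is unstable for $\psi_0$. As $|V_a|=\alpha$, the center $a$ is closer to $x$ than to some site of $V_a$. So $x\in B(a,r(a))$, and $x$ is claimed. But $\psi_0(x)$ is the closest center whose ball contains $x$, so $x$ is not closer to $a$ than to $\psi_0(x)$. This is a contradiction. Hence $\psi_0$ is stable. By uniqueness, $\mathcal C(\alpha)$ is the closure of $\Sigma(\alpha)$. By local finiteness, it is the union of the balls $\overline B(a,r(a))$.

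Let $\alpha<\alpha'<1$. When the appetite goes from $\alpha$ to $\alpha'$, no radius decreases and every territory gains volume. A center whose radius stayed the same could not gain volume. So every radius increases strictly, and
\[
\Sigma(\alpha)\subset\mathcal C(\alpha)\subset\Sigma(\alpha').
\]
If $\alpha>\alpha_c$, we use the first inclusion and item 2 of Theorem \ref{th-main}. If $\alpha<\alpha_c$, we take $\alpha'<\alpha_c$. On $\{D(\alpha)>2r\}$ we have $0\lr S_r$ in $\Sigma(\alpha')$, and we use item 1 of Theorem \ref{th-main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-ot}]
This is Kantorovich duality. Let $\psi$ be a jointly stationary allocation whose territories have volume $\alpha$. By the mass transport principle (see \cite{HHP,LP}),
\[
E\bigl(r(\psi(0))^p;\ \psi(0)\ne\infty\bigr)=\alpha\,E\Bigl(\sum_{a\in\chi_1\cap Q_0}r(a)^p\Bigr).
\]
Call this number $m$. It does not depend on $\psi$, and it is finite by Theorem \ref{th-gen} and the Cauchy--Schwarz inequality.

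Set $g(a)=r(a)^p-\|a\|^p$ for $a\in\chi_1$, and $g(\infty)=0$. The cost of $\psi$ equals $m-E(g(\psi(0)))$. By stationarity, the origin almost surely lies on no sphere $\partial B(a,r(a))$ and in none of the null sets \eqref{ties} associated with two centers and their radii. Then $\psi_0(0)$ is the unique maximizer of $g$. So the cost of $\psi_0$ is finite and minimal, and $\psi$ has the same cost if and only if $\psi(0)=\psi_0(0)$ almost surely. By stationarity and Fubini's theorem, this means that $\psi=\psi_0$ almost everywhere.
\end{proof}

\end{document}
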